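\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\proj}{\opname{proj}}
\newcommand{\add}{\opname{add}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\Loc}{\opname{Loc}}
\newcommand{\per}{\opname{per}}
\newcommand{\rad}{\opname{rad}}
\newcommand{\con}{\opname{cone}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\lten}{\otimes^{\mathbb{L}}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
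\newcommand{\ch}{\mathcal{H}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\numberwithin{equation}{section}

\begin{document}

\title[Relative singularity categories]{Relative singularity categories\\ without finite global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalck and Yang obtained the singularity category of a ring as a canonical quotient of the relative singularity category of a non-commutative resolution. Such resolutions often do not exist. We prove that, for a module-finite algebra $R$ over any commutative noetherian ring, the same description is available if and only if the singularity category has a classical generator. It then holds for $\End_R(R\oplus M)$ for all sufficiently large $M$. Over quasi-excellent rings of finite Krull dimension, one can take for $M$ any classical generator together with finitely many of its syzygies.\\
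{\bf Keywords:} singularity category, relative singularity category, dg algebra, syzygy\\
{\bf MSC 2020:} 13D09, 16E35, 16E45, 18G80
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a ring, $e\in A$ an idempotent and $R=eAe$. Suppose that $R$ is right noetherian and that the $R$-module $Ae$ is finitely generated; both hold if $A$ is right noetherian. We then call $(A,e)$ a \emph{pair over $R$}. The functor $X\mapsto Xe$ induces a triangle functor
\begin{equation}\label{eq:can}
\Delta_e(A):=\frac{\ch^b(\proj A)}{\thick(eA)}\longrightarrow
\frac{\cd^b(\mod R)}{\ch^b(\proj R)}=:\cd_{sg}(R)
\end{equation}
from the relative singularity category to the singularity category. Let $\Delta_e(A)_{rhb}$ consist of the objects $X$ such that, for each $Y\in\Delta_e(A)$, only finitely many of the groups $\Hom(Y,\Sigma^pX)$ are non-zero. We say that $(A,e)$ \emph{recovers the singularity category} if \eqref{eq:can} has kernel $\Delta_e(A)_{rhb}$ and induces a triangle equivalence up to direct summands
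\begin{equation}\label{eq:main}
\Delta_e(A)/\Delta_e(A)_{rhb}\longrightarrow\cd_{sg}(R).
\end{equation}

Kalck and Yang \cite[Theorem 1.1]{KY} proved this when $A$ is right noetherian, flat over the ground ring and of finite global dimension. The last hypothesis restricts $R$ itself. For instance, no such $A$ exists for the completed cone over a curve of positive genus (see \cite{DITV} and Example~\ref{ex:cone}).

Our main result determines when a suitable pair exists over a \emph{Noether algebra}, that is, a module-finite algebra over a commutative noetherian ring. For $M\in\mod R$ put $A_M=\End_R(R\oplus M)$ and let $e$ be the projection onto $R$.

\begin{theorem}\label{thm:main}
For a Noether algebra $R$ the following are equivalent:
\begin{itemize}
\item[(i)] $\cd_{sg}(R)$ has a classical generator;
\item[(ii)] some pair over $R$ recovers the singularity category;
\item[(iii)] there is $M_0\in\mod R$ such that $(A_M,e)$ recovers the singularity category for every $M\in\mod R$ with $M_0\in\add(M)$.
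\end{itemize}
If these hold and $K_0(\cd_{sg}(R))$ is finitely generated, then $M_0$ can be chosen so that \eqref{eq:main} is an equivalence for all these $M$.
\end{theorem}

Condition (i) holds for every module-finite algebra over a J-2 ring \cite[Theorem 4.15]{ELS}. This covers all finitely generated commutative algebras over a field or over $\mathbb{Z}$, all complete noetherian local rings, and all orders over these.

The category $\Delta_e(A)$ has a non-positive dg model $B$ \cite[Section 6.1]{KY}. The next result extends \cite[Theorem 1.2]{KY}. As there, $\cd_{fg}(B)$ consists of the dg modules whose total cohomology is finitely generated over $H^0(B)$.

\begin{theorem}\label{thm:dg}
Let $R$ and $M$ be as in Theorem~\ref{thm:main}(iii) and let $B$ be the dg model of $\Delta_e(A_M)$. Then each $H^p(B)$ is finitely generated over $H^0(B)\cong\underline{\End}_R(M)$, and there is a triangle equivalence of idempotent completions
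\[
\cd_{sg}(R)^\omega\simeq\big(\per(B)/(\per(B)\cap\cd_{fg}(B))\big)^\omega.
\]
\end{theorem}

Both theorems rest on a substitute for finite global dimension. We call $(A,e)$ \emph{proxy-regular} if $A/AeA$ lies in the localising subcategory of $\cd(A)$ generated by the perfect complexes $X$ with $Xe$ acyclic. This is modelled on the proxy-smallness of Dwyer--Greenlees--Iyengar \cite{DGI}. It holds trivially if $A/AeA$ is perfect over $A$, so the following theorem contains \cite[Theorem 1.1 and Corollary 6.7]{KY}.

\begin{theorem}\label{thm:criterion}
Let $(A,e)$ be a proxy-regular pair over a right noetherian ring $R$. Then \eqref{eq:can} has kernel $\Delta_e(A)_{rhb}$ and induces a triangle equivalence up to direct summands
\[
\Delta_e(A)/\Delta_e(A)_{rhb}\longrightarrow\thick_{\cd_{sg}(R)}(Ae).
\]
\end{theorem}

We call a module $M$ proxy-regular if $(A_M,e)$ is. We prove the following results on such modules.

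\smallskip
(1) They exist in abundance. This is the main step towards Theorem~\ref{thm:main}.

\begin{theorem*}[\ref{thm:existence}]
Every finitely generated module over a Noether algebra is a direct summand of a proxy-regular module.
\end{theorem*}

(2) Assume that $R$ is right noetherian and that $\mod R$ is strongly generated in the sense of \cite{IT}. By \cite{DLT}, all commutative quasi-excellent rings of finite Krull dimension qualify. Then $M$ can be made explicit.

\begin{theorem*}[\ref{thm:explicit}]
Let $G\in\mod R$ be any classical generator of $\cd_{sg}(R)$ and put $M=G\oplus\Omega G\oplus\dots\oplus\Omega^nG$. For all $n\gg0$ the pair $(A_M,e)$ is proxy-regular and recovers the singularity category.
\end{theorem*}

(3) Assume in addition that $R$ is a Noether algebra. Then our hypothesis is also necessary in a case which includes all maximal Cohen--Macaulay modules when $R$ is Gorenstein.

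\begin{theorem*}[\ref{thm:converse}]
Suppose that $\Ext^p_R(M,R)=0$ for all $p>0$. Then $(A_M,e)$ recovers the singularity category if and only if $M$ is proxy-regular and classically generates $\cd_{sg}(R)$.
\end{theorem*}

For right noetherian rings which are not Noether algebras, existence is proved only under the hypothesis in (2).

\smallskip
The closest results after \cite{KY} are due to Booth and to Hanihara. Booth \cite{Booth} allows infinite global dimension for a maximal Cohen--Macaulay module over a complete local hypersurface. He obtains its derived stable endomorphism algebra from $B$ by inverting a periodicity element. Hanihara \cite{Hanihara} realises the singularity category of any proper connective dg algebra as the cosingularity category of a connective dg algebra of finite global dimension. He also treats arbitrary pretriangulated dg categories, at the cost of allowing $B$ to have infinitely many objects. Theorems~\ref{thm:main} and~\ref{thm:dg} need neither periodicity nor properness, and use a single finitely generated module.

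\subsubsection*{Notation}
Modules are right modules, and $\mod R$ and $\proj R$ denote the finitely generated and the finitely generated projective ones. We identify $\ch^b(\proj A)$ with the category $\per(A)\subseteq\cd(A)$ of perfect complexes. We write $\add$, $\thick$ and $\Loc$ for additive, thick and localising closures. For an $R$-module $N$, the category $\thick(N)$ is formed in $\cd(R)$ unless indicated otherwise. An object is a classical generator if its thick closure is the whole category. A fully faithful functor is an \emph{equivalence up to direct summands} if each object of its target is a summand of an object in its image. Syzygies $\Omega X=\Omega_RX$ are taken with respect to $\proj R$ and are defined up to projective summands. Standard truncations are denoted by $\sigma^{\leq n}$.

\section{Localisation of derived categories}

In this section we collect the standard facts that we use. Let $A$ be a ring.

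\subsection{Localisation at perfect complexes}
Let $\ck\subseteq\per(A)$ be a thick subcategory and $\cl=\Loc(\ck)$. The following statements are due to Neeman \cite[Sections 1 and 2]{Neeman}.
\begin{itemize}
\item[(N1)] Each $Y\in\cd(A)$ lies in a triangle $Y'\to Y\to Y''\to\Sigma Y'$ with $Y'\in\cl$ and $Y''\in\cl^\perp$. For any such triangle, $\Hom_{\cd(A)/\cl}(?,Y)\cong\Hom_{\cd(A)}(?,Y'')$.
\item[(N2)] We have $\cl\cap\per(A)=\ck$, and $\per(A)/\ck\to\cd(A)/\cl$ is fully faithful.
\item[(N3)] Each morphism from a perfect complex to an object of $\cl$ factors through an object of $\ck$.
\end{itemize}
We also use a familiar observation, compare \cite{Thomason}.
\begin{itemize}
\item[(T)] Let $\cu$ be a strictly full triangulated subcategory of a triangulated category. Each $X\in\thick(\cu)$ is a summand of some $U\in\cu$. The projection of $U$ onto a complement of $X$ is an endomorphism with cone $X\oplus\Sigma X$. Hence $X\oplus\Sigma X\in\cu$.
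\end{itemize}

\subsection{Idempotents}
Let $e\in A$ be an idempotent and $R=eAe$. The functor $(?)e\colon\cd(A)\to\cd(R)$ has fully faithful left and right adjoints $j_!=?\lten_ReA$ and $j_*=\RHom_R(Ae,?)$. They give functorial triangles
\begin{gather}
j_!(Ye)\longrightarrow Y\longrightarrow Y^\flat\longrightarrow\Sigma j_!(Ye),\label{eq:flat}\\
Y\longrightarrow j_*(Ye)\longrightarrow Y^\sharp\longrightarrow\Sigma Y,\label{eq:sharp}
\end{gather}
where $(?)^\flat$ and $(?)^\sharp$ are triangle functors and $Y^\flat e=0=Y^\sharp e$. If $Y$ lies in $\cd^+(A)$, that is, $H^p(Y)=0$ for $p\ll0$, then so does $Y^\sharp$.

\section{Proxy-regular pairs}

In this section we prove Theorem~\ref{thm:criterion}. Let $(A,e)$ be a pair over $R$ and put
\[
\ck=\ck_e=\{X\in\per(A)\mid Xe=0\text{ in }\cd(R)\},\qquad \cl=\cl_e=\Loc(\ck_e).
\]
Thus $(A,e)$ is proxy-regular if and only if $A/AeA\in\cl$. The functor $(?)e$ kills $\cl$, so $j_*$ takes values in $\cl^\perp$.

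\begin{proposition}\label{prop:pair}
Assume that $(A,e)$ is proxy-regular.
\begin{itemize}
\item[(a)] Every $Y\in\cd^+(A)$ with $Ye=0$ lies in $\cl$.
\item[(b)] The functor $(?)e\colon\per(A)/\ck\to\cd^b(\mod R)$ is fully faithful.
\item[(c)] Let $Y\in\cd^+(A)$ with $Ye\in\thick(Ae)$. Then there is a morphism $P\to Y\oplus\Sigma Y$ with $P\in\per(A)$ and with cone in $\cl$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Restriction $\cd(A/AeA)\to\cd(A)$ preserves direct sums, so $\cl$ contains all $A/AeA$-modules, and in particular the $H^p(Y)$. Hence it contains the bounded complexes $\sigma^{\leq n}Y$ and their homotopy colimit $Y$.

(b) Let $X,Y\in\per(A)$. By (a) we have $Y^\sharp\in\cl$. Now \eqref{eq:sharp}, (N1) and (N2) give
\[
\Hom_{\per(A)/\ck}(X,Y)\cong\Hom_{\cd(A)}(X,j_*(Ye))\cong\Hom_{\cd(R)}(Xe,Ye).
\]

(c) Put $Z=Y\oplus\Sigma Y$. By (b) and (T), there is an isomorphism $P'e\cong Ze$ with $P'\in\per(A)$. It corresponds to a morphism $P'\to j_*(Ze)$. By (a) and (N3), the composite $P'\to Z^\sharp$ factors through some $K\in\ck$. Form a triangle $P\to P'\to K\to\Sigma P$. Then $P\to j_*(Ze)$ lifts to a morphism $P\to Z$, which becomes invertible under $(?)e$. Its cone lies in $\cl$ by (a).
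\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $X\in\per(A)$. Applying (N1) and (N2) to $\thick(eA)$ and \eqref{eq:flat}, we find $\Hom_{\Delta_e(A)}(A,\Sigma^pX)\cong H^p(X^\flat)$. Since $A$ is a classical generator, $X$ lies in $\Delta_e(A)_{rhb}$ if and only if $X^\flat$ has bounded cohomology.

If $Xe$ is perfect, then so are $j_!(Xe)$ and $X^\flat$, and thus $X^\flat$ is bounded. Conversely, if $X^\flat$ is bounded, then $X^\flat\in\cl$ by Proposition~\ref{prop:pair}(a). Then \eqref{eq:flat} and (N2) give
\[
X\in\per(A)\cap\Loc(\ck\cup\{eA\})=\thick(\ck\cup\{eA\}),
\]
so $Xe$ is perfect. This determines the kernel of \eqref{eq:can}.

By Proposition~\ref{prop:pair}(b), $\per(A)/\ck$ is equivalent to its essential image $\cu\subseteq\cd^b(\mod R)$. We have $\per(R)\subseteq\cu$ and $\thick(\cu)=\thick(Ae)$. By the above, $\Delta_e(A)/\Delta_e(A)_{rhb}$ is equivalent to $\cu/\per(R)$. This is a full triangulated subcategory of $\cd_{sg}(R)$ with thick closure $\thick_{\cd_{sg}(R)}(Ae)$.
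\end{proof}

\section{Proxy-regular modules}

In this section we characterise proxy-regular modules by their syzygies, and then move them from one ring to another. Let $R$ be right noetherian, $M\in\mod R$ and $N=R\oplus M$. The functor $\Hom_R(N,?)$ identifies $\ch^b(\add N)$ with $\per(A_M)$. Under this identification, $\ck$ consists of the complexes which are acyclic as complexes of $R$-modules.

\subsection{Resolutions of syzygies}
We call $Y\in\ch^b(\mod R)$ \emph{$N$-resolvable} if there is a chain map $Q\to Y\oplus\Sigma Y$ which is a quasi-isomorphism, with $Q\in\ch^b(\add N)$. It is not required to stay a quasi-isomorphism under $\Hom_R(N,?)$.

\begin{lemma}\label{lem:resolvable}
\begin{itemize}
\item[(a)] If some chain map $Q\to Y\oplus\Sigma Y$ with $Q\in\ch^b(\add N)$ has a cone which is perfect in $\cd(R)$, then $Y$ is $N$-resolvable.
\item[(b)] Let $Y\to Y'\to E\to\Sigma Y$ be a triangle in $\ch^b(\mod R)$ with $E\in\ch^b(\proj R)$. Then $Y$ is $N$-resolvable if and only if $Y'$ is.
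\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $C$ be the cone and choose a quasi-isomorphism $E\to C$ with $E\in\ch^b(\proj R)$. Complete $E\to C\to\Sigma Q$ to a triangle $Q\to Q'\to E\to\Sigma Q$ in $\ch^b(\add N)$. The induced morphism $Q'\to Y\oplus\Sigma Y$ is a quasi-isomorphism.

(b) The `only if' part follows from (a). Conversely, a quasi-isomorphism $Q\to Y'\oplus\Sigma Y'$ induces a quasi-isomorphism $\Sigma^{-1}\con(Q\to E\oplus\Sigma E)\to Y\oplus\Sigma Y$.
\end{proof}

In particular, projective summands do not affect resolvability.

\begin{proposition}\label{prop:char}
The following are equivalent:
\begin{itemize}
\item[(i)] $M$ is proxy-regular;
\item[(ii)] there is a proxy-regular pair $(A,e)$ over $R$ with $\add(Ae)=\add(N)$;
\item[(iii)] every finitely generated module in $\thick(N)$ is $N$-resolvable;
\item[(iv)] $\Omega^mM$ is $N$-resolvable for infinitely many $m$.
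\end{itemize}
\end{proposition}

\begin{proof}
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are clear.

(ii)$\Rightarrow$(iii). Let $X$ be such a module and $Y=\Hom_R(Ae,X)$, so that $Ye\cong X$. Represent the morphism $P\to Y\oplus\Sigma Y$ of Proposition~\ref{prop:pair}(c) by a chain map from a complex in $\ch^b(\proj A)$, and apply $(?)e$.

(iv)$\Rightarrow$(i). Let $A=A_M$ and $h=\Hom_R(N,?)$. We claim that if $Z\in\cd(A)$ has bounded cohomology and $Ze=0$, then every morphism $A\to Z$ factors through $\ck$. Since $A=eA\oplus hM$ and $\Hom(eA,Z)=0$, it suffices to treat a morphism $u\colon hM\to Z$. Consider a truncated projective resolution
\[
T=(\Omega^mM\to P_{m-1}\to\dots\to P_0)\longrightarrow M.
\]
The complex $hT$ is an extension of $\Sigma^mh(\Omega^mM)$ by an object of $\thick(eA)$. Hence $\Hom_{\cd(A)}(hT,Z)=0$ for $m\gg0$. Choose such an $m$ with $\Omega^mM$ resolvable. Lemma~\ref{lem:resolvable}(b) gives a quasi-isomorphism $Q\to T\oplus\Sigma T$ with $Q\in\ch^b(\add N)$. The cone of $hQ\to hM\oplus\Sigma hM$ lies in $\ck$. The morphism $(u,0)$ vanishes on $hQ$, so it factors through this cone. This proves the claim.

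Now let $Z=A/AeA$, with triangle $Z'\to Z\to Z''\to\Sigma Z'$ as in (N1), and let $v\colon\Sigma^pA\to Z''$ be a morphism. By (N3), the composite $\Sigma^pA\to\Sigma Z'$ factors through the shift of a morphism $K\to Z'$ with $K\in\ck$. Put $Z_1=\con(K\to Z)$. Comparing the long exact sequences of the two triangles shows that $v$ lifts along the induced morphism $Z_1\to Z''$. By the claim, the lift factors through $\ck$. As $Z''\in\ck^\perp$, we get $v=0$. Therefore $Z''=0$ and $Z\in\cl$.
\end{proof}

By (iii), proxy-regularity of $M$ depends only on $\add(R\oplus M)$. The same condition gives the following.

\begin{corollary}\label{cor:enlarge}
If $M$ is proxy-regular and $X\in\mod R$ lies in $\thick(R\oplus M)$, then $M\oplus X$ is proxy-regular. \qed
\end{corollary}

\subsection{Change of rings}

\begin{lemma}\label{lem:quotient}
Let $I$ be an ideal of $R$ which is projective as a right module, and let $\bar R=R/I$. If $\bar N$ is a proxy-regular $\bar R$-module, then $\Omega_R\bar N$ is a proxy-regular $R$-module.
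\end{lemma}

\begin{proof}
As $\Omega_R\bar R=I$ is projective, we may assume that $\bar R\in\add(\bar N)$. Let $Y\in\mod\bar R$ and let $P\to Y$ be a surjection with $P\in\proj R$. There is an exact sequence $0\to PI\to\Omega_RY\to\Omega_{\bar R}Y\to0$ with $PI$ projective. By the horseshoe lemma and induction we obtain, up to projective summands,
\begin{equation}\label{eq:syz}
\Omega_R^{m+1}Y\cong\Omega_R\Omega_{\bar R}^mY\qquad(m\geq0).
\end{equation}
By Proposition~\ref{prop:char} it therefore suffices to show that $\Omega_RY$ is $(R\oplus\Omega_R\bar N)$-resolvable whenever $Y$ is $\bar N$-resolvable.

Let $Q\to Y\oplus\Sigma Y$ be a quasi-isomorphism with $Q\in\ch^b(\add\bar N)$. Choose a surjective chain map $F\to Q$, where $F$ is a bounded contractible complex over $\proj R$. Its kernel $Q'$ has terms in $\add(R\oplus\Omega_R\bar N)$ by Schanuel's lemma. Since $F$ is projective in the category of complexes, $F\to Y\oplus\Sigma Y$ lifts to a chain map $g\colon F\to P\oplus\Sigma P$. This restricts to a chain map $Q'\to\Omega_RY\oplus\Sigma\Omega_RY$ whose cone is quasi-isomorphic to the perfect complex $\con(g)$. Now apply Lemma~\ref{lem:resolvable}(a).
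\end{proof}

\begin{lemma}\label{lem:corner}
Let $\Lambda$ be a right noetherian ring and $f\in\Lambda$ an idempotent. Let $L$ be a proxy-regular $\Lambda$-module with $\Lambda\in\add(L)$ and $L/Lf\Lambda\in\thick(L)$. Then $Lf$ is a proxy-regular $f\Lambda f$-module.
\end{lemma}

\begin{proof}
Replacing $L$ by a power, we may assume that $\Lambda$ is a summand of $L$. Let $A=\End_\Lambda(L)$, let $e$ be the projection onto $\Lambda$, and view $f$ in $\Lambda=eAe$. Then $Af=Lf$, so by Proposition~\ref{prop:char} it suffices to show that $Y=A/AfA$ lies in $\cl_f$.

We have $Ye=L/Lf\Lambda\in\thick(Ae)$. Proposition~\ref{prop:pair}(c) gives a morphism $P\to Y\oplus\Sigma Y$ with $P\in\per(A)$ and with cone in $\cl_e\subseteq\cl_f$. Both $Y$ and this cone are killed by $(?)f$, so $P\in\ck_f$. Hence $Y\oplus\Sigma Y\in\cl_f$.
\end{proof}

\section{Construction of proxy-regular modules}

In this section we prove the existence theorem and deduce Theorems~\ref{thm:main} and~\ref{thm:dg}.

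\subsection{The existence theorem}

\begin{theorem}\label{thm:existence}
Every finitely generated module over a Noether algebra is a direct summand of a proxy-regular module.
\end{theorem}

We argue by noetherian induction on the base ring, dividing by one central element at a time as in \cite{IT,DLT}. The hypothesis of Lemma~\ref{lem:corner} refers to the module that is being constructed. For this reason we prove a stronger statement, which implies the theorem by Corollary~\ref{cor:enlarge}.

\begin{proposition}\label{prop:induction}
Let $R$ be a module-finite algebra over a commutative noetherian ring $S$. Let $X\in\mod R$ and let $\Phi\colon\mod R\to\mod R$ be an $S$-linear functor. Then there is a proxy-regular module $N$ with $R\in\add(N)$ such that $X$ and $\Phi(N)$ lie in $\thick(N)$.
\end{proposition}

The next construction lets us divide by zero divisors. It is a variant of Auslander's matrix algebras, compare \cite{Auslander,KL}.

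\begin{lemma}\label{lem:matrix}
Let $t\in S$ be such that $t$ and $t^2$ have the same annihilator $J$ in $R$. Put
\[
\Lambda=\begin{pmatrix}R&tR\\R&R\end{pmatrix}\Big/\begin{pmatrix}0&0\\J&J\end{pmatrix},
\qquad f=\begin{pmatrix}1&0\\0&0\end{pmatrix},
\]
and let $I\subseteq\Lambda$ be the image of the matrices with all entries in $tR$. Then
\begin{itemize}
\item[(a)] $\Lambda$ is a module-finite $S$-algebra with $f\Lambda f=R$, $\Lambda f=R\oplus R/J$ and $\Lambda[t^{-1}]=M_2(R[t^{-1}])$;
\item[(b)] $I$ is an ideal, projective as a right module, with $I^2\subseteq t\Lambda\subseteq I$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $tJ=0$, the denominator is an ideal of the numerator and vanishes when $t$ is inverted. This gives (a). That $I$ is an ideal with $I^2\subseteq t\Lambda\subseteq I$ follows by matrix multiplication. The rows of $I$ are $(tR,tR)$ and $t(R/J,R/J)$. Multiplication by $t$ maps $(1-f)\Lambda=(R/J,R/J)$ isomorphically onto each of them; for the second row this uses that $t^2r=0$ implies $r\in J$. So $I$ is projective.
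\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:induction}]
Call such an $N$ a \emph{solution} for $(R,X,\Phi)$. By noetherian induction we may assume that $S\neq0$ and that the proposition holds over $S/tS$ for each $t\neq0$. Fix a minimal prime $\p$ of $S$.

\smallskip
\emph{Step 1: if $R=f\Lambda f$ for a module-finite $S$-algebra $\Lambda$, we may pass to $\Lambda$.} Put
\[
X'=X\otimes_Rf\Lambda,\qquad
\Phi'(Y)=\big(\Phi(Yf)\otimes_Rf\Lambda\big)\oplus Y/Yf\Lambda\quad(Y\in\mod\Lambda).
\]
Let $L$ be a solution for $(\Lambda,X',\Phi')$. Then $Lf$ is proxy-regular by Lemma~\ref{lem:corner}, and $R\in\add(Lf)$. Moreover $\thick(Lf)$ contains $X'f\cong X$ and $\Phi'(L)f\cong\Phi(Lf)$. So $Lf$ is a solution for $(R,X,\Phi)$.

\smallskip
\emph{Step 2: we may assume that $R_\p$ has finite global dimension.} The ring $R_\p$ is an Artin algebra, say of Loewy length $\ell$. Choose $V\in\mod R$ with $V_\p\cong\bigoplus_{i=1}^{\ell}R_\p/\rad^iR_\p$ and put $\Lambda=\End_R(R\oplus V)$. By Auslander's theorem \cite[III.3]{Auslander}, $\Lambda_\p$ has finite global dimension. Apply Step 1.

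\smallskip
\emph{Step 3: we may instead assume that there are $t\in S\setminus\p$ and an ideal $I$ of $R$ such that}
\begin{itemize}
\item \emph{$I$ is projective as a right module and $I^2\subseteq tR\subseteq I$;}
\item \emph{$(X\oplus\Phi(R))[t^{-1}]$ has finite projective dimension over $R[t^{-1}]$.}
\end{itemize}
By Step 2, some syzygy of $X\oplus\Phi(R)$ is projective at $\p$, and hence after inverting some $t\notin\p$. Replace $t$ by a power to which Lemma~\ref{lem:matrix} applies, and pass by Step 1 to the resulting algebra $\Lambda$. The first condition then holds. For the second, note that
\[
X'\oplus\Phi'(\Lambda)=\big((X\oplus\Phi(R)\oplus\Phi(R/J))\otimes_Rf\Lambda\big)\oplus\Lambda/\Lambda f\Lambda.
\]
After inverting $t$, the last summand vanishes and $?\otimes_Rf\Lambda$ becomes a Morita equivalence. The projection $R\to R/J$ and the map $t\colon R/J\to R$ compose to multiplication by $t$ in either order. Since $\Phi$ is $S$-linear, it follows that $\Phi(R/J)[t^{-1}]\cong\Phi(R)[t^{-1}]$. So the second condition holds too.

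From now on let $\bar R=R/I$. This is a module-finite algebra over $S/tS$.

\smallskip
\emph{Step 4: there is $\bar X\in\mod\bar R$ with $X\oplus\Phi(R)\in\thick(R\oplus\bar X)$.} Let $W$ be a syzygy of $X\oplus\Phi(R)$ with $W[t^{-1}]$ projective. For some $n$, the map $t^n\colon W\to W$ factors through a projective module. Hence $W$ is a summand of its cone in $\cd_{sg}(R)$. The two cohomology modules of this cone are killed by $t^n$, hence by $I^{2n}$. Take for $\bar X$ the direct sum of the subquotients of their $I$-adic filtrations.

\smallskip
\emph{Step 5: construction of a solution.} For each $Y\in\mod\bar R$ choose an exact sequence $0\to\Omega_RY\to P_Y\to Y\to0$ with $P_Y\in\proj R$. A morphism $Y\to Y'$ lifts to the two-term complexes $\Omega_RY\to P_Y$ and $\Omega_RY'\to P_{Y'}$, uniquely up to homotopy. Therefore the direct sum $\Theta(Y)$ of the kernel and the cokernel of
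\[
\Phi(\Omega_RY)\longrightarrow\Phi(P_Y)
\]
is an $S$-linear functor of $Y$. As $t$ kills $Y$, it kills $\Theta(Y)$, and so $\Theta(Y)I^2=0$. Thus
\[
\bar\Phi(Y)=\Theta(Y)I\oplus\Theta(Y)/\Theta(Y)I
\]
defines an $S/tS$-linear endofunctor of $\mod\bar R$.

By induction there is a solution $\bar N$ for $(\bar R,\bar X,\bar\Phi)$. The module $N=R\oplus\Omega_R\bar N$ is proxy-regular by Lemma~\ref{lem:quotient}. The category $\thick(N)$ contains $\bar N$, and therefore $\bar X$, $\bar\Phi(\bar N)$ and $\Theta(\bar N)$. By Step 4 it contains $X$ and $\Phi(R)$, and hence $\Phi(P_{\bar N})$. By the definition of $\Theta$ it then contains $\Phi(\Omega_R\bar N)$. So $N$ is a solution.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii) implies (ii). If (ii) holds, then $Ae$ is a classical generator of $\cd_{sg}(R)$, which gives (i).

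Assume (i). Every object of $\cd_{sg}(R)$ is a shift of a module, so there is a classical generator $G\in\mod R$. By Theorem~\ref{thm:existence}, $G$ is a summand of a proxy-regular module $M_0$. Then $\thick(R\oplus M_0)=\cd^b(\mod R)$. By Corollary~\ref{cor:enlarge}, each $M$ with $M_0\in\add(M)$ is proxy-regular. Now (iii) follows from Theorem~\ref{thm:criterion}.

If $K_0(\cd_{sg}(R))$ is finitely generated, add to $M_0$ finitely many modules whose classes generate it. The essential image of \eqref{eq:main} is then a strictly full triangulated subcategory whose thick closure is $\cd_{sg}(R)$ and whose objects generate $K_0$. By \cite[Theorem 2.1]{Thomason} it equals $\cd_{sg}(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dg}]
Let $A=A_M$. By \cite[Proposition 6.1 and Corollary 6.4(a)]{KY}, we have $H^0(B)\cong A/AeA=\underline{\End}_R(M)$, we have $B\cong A^\flat$ in $\cd(A)$, and there is an equivalence up to direct summands $\Delta_e(A)\to\per(B)$. As explained there, flatness is not needed if $A$ is first replaced by a quasi-isomorphic dg algebra.

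Since $A$ is right noetherian and $Ae$ has a resolution by $\proj R$, the triangle \eqref{eq:flat} shows that each $H^p(B)$ is finitely generated. Hence $\per(B)\cap\cd_{fg}(B)$ consists of the perfect dg modules with bounded cohomology. By (T), it is the thick closure of the image of $\Delta_e(A)_{rhb}$. So $\Delta_e(A)/\Delta_e(A)_{rhb}$ and $\per(B)/(\per(B)\cap\cd_{fg}(B))$ have equivalent idempotent completions, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Strongly generated module categories}

In this section we give explicit proxy-regular modules and prove a converse to Theorem~\ref{thm:criterion}.

Let $R$ be right noetherian. For $H\in\mod R$, let $|H|_r$ consist of the summands of modules having a filtration of length $r$ with subquotients in $\add(H)$. Following \cite{IT}, $\mod R$ is \emph{strongly generated} if there are $s\geq0$, $r\geq1$ and $H$ with $R\in\add(H)$ such that
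\begin{equation}\label{eq:strong}
\Omega^sX\in|H|_r\quad\text{for all }X\in\mod R.
\end{equation}

\subsection{Syzygies of a generator}

\begin{theorem}\label{thm:explicit}
Assume \eqref{eq:strong}. In each of the following cases, $(A_M,e)$ is proxy-regular and recovers the singularity category:
\begin{itemize}
\item[(a)] $\Omega^iH\in\add(R\oplus M)$ for $0\leq i\leq2r-2$;
\item[(b)] $M=\bigoplus_{i=0}^n\Omega^iG$, where $G\in\mod R$ is a classical generator of $\cd_{sg}(R)$ and $n\gg0$.
\end{itemize}
\end{theorem}

\begin{proof}
An exact sequence $0\to X\to Y\to Z\to0$ yields by pull-back an exact sequence
\begin{equation}\label{eq:rotate}
0\to\Omega Z\to X\oplus P\to Y\to0,\qquad P\in\proj R.
\end{equation}

(a) We first turn filtrations into resolutions, as is done in the study of extension dimension (compare \cite{ZMH}). Let $Y$ have a filtration $0=Y_0\subseteq\dots\subseteq Y_r=Y$ with subquotients in $\add(H)$. By the horseshoe lemma, $Y/Y_1$ has a syzygy with a filtration of length $r-1$ and subquotients in $\add(R\oplus\Omega H)$. Applying \eqref{eq:rotate} to $Y_1\subseteq Y$ and using induction, we get an exact sequence
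\[
0\to Q_{r-1}\to\dots\to Q_0\to Y\to0,\qquad Q_i\in\add(R\oplus\Omega^iH).
\]
In the same way, resolve a suitable $\Omega^{r-1}Y$ using $R$ and $\Omega^{r-1}H,\dots,\Omega^{2r-2}H$. Splice this with the corresponding first $r-1$ terms of a projective resolution of $Y$ to obtain a second resolution $Q'\to Y$. Both $Q$ and $Q'$ lie in $\ch^b(\add(R\oplus M))$. As $Q$ has length $r-1$, the comparison theorem lifts each endomorphism of $Y$ to a chain map $Q'\to Q$.

Now let $Y=X\oplus X'$ and lift the projection onto $X'$. The cone of the lift maps quasi-isomorphically to the cone of the projection, which is homotopy equivalent to $X\oplus\Sigma X$. So every module in $|H|_r$ is $(R\oplus M)$-resolvable. This applies to $\Omega^mM$ for $m\geq s$, so $M$ is proxy-regular by Proposition~\ref{prop:char}. It generates $\cd_{sg}(R)$ by \eqref{eq:strong}, and Theorem~\ref{thm:criterion} applies.

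(b) Put $H_b=R\oplus\bigoplus_{i=0}^b\Omega^iG$ and $\ce=\bigcup_{b,c}|H_b|_c$. This class is closed under summands, extensions and syzygies. Consider the modules $X$ with $\Omega^aX\in\ce$ for $a\gg0$. They include $R$ and $G$ and are closed under summands. By the horseshoe lemma and \eqref{eq:rotate}, used once or twice, they satisfy the two-out-of-three property for short exact sequences. Since $\thick(R\oplus G)=\cd^b(\mod R)$, any such class is all of $\mod R$ \cite[Theorem 1]{KS}.

Thus $\Omega^aH\in|H_b|_c$ for some $a,b,c$, and $\Omega^{s+a}X\in|H_b|_{rc}$ for all $X$. By (a), any $n\geq b+2rc-2$ works.
\end{proof}

\subsection{Necessity of proxy-regularity}

\begin{theorem}\label{thm:converse}
Let $R$ be a Noether algebra satisfying \eqref{eq:strong}, and let $M\in\mod R$ satisfy $\Ext^p_R(M,R)=0$ for $p>0$. Then $(A_M,e)$ recovers the singularity category if and only if $M$ is proxy-regular and classically generates $\cd_{sg}(R)$.
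\end{theorem}

\begin{proof}
The `if' part is Theorem~\ref{thm:criterion}. Conversely, put $A=A_M$ and $N=R\oplus M$, and suppose that $(A,e)$ recovers the singularity category. Then $M$ is a classical generator, so $\thick(N)=\cd^b(\mod R)$. The hypothesis on $\Ext$ says that $(eA)^\sharp=0$. Let $\cp_a\subseteq\per(A)$ consist of the complexes over $\proj A$ concentrated in degrees $[-a,a]$.

\smallskip
\emph{Step 1: $A^\sharp\in\cl$.} Let $\cc=\per(A)/\ck$ and let $F\colon\cc\to\cd^b(\mod R)$ be induced by $(?)e$. Each $Z\in\thick(eA)$ satisfies $j_!(Ze)\cong Z\cong j_*(Ze)$, so $F$ is bijective on morphisms starting or ending in $Z$. By \eqref{eq:flat}, the same holds for any $Z\in\cc$ with $FZ$ perfect. In particular, a morphism $FX\to FY$ which factors through a perfect complex lies in the image of $F$.

Let $u\colon FX\to FY$ be arbitrary. As \eqref{eq:main} is full, there are morphisms $g\colon X\to Y'$ and $w\colon Y\to Y'$ in $\cc$ such that $F\con(w)$ is perfect and $Fw\circ u-Fg$ factors through a perfect complex. Changing $g$, we may assume that $Fw\circ u=Fg$. The composite $X\to Y'\to\con(w)$ is killed by $F$, hence is zero. So $g=wg'$ for some $g'$, and $u-Fg'$ factors through $F\Sigma^{-1}\con(w)$. Thus $u$ lies in the image of $F$.

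So $F$ is a full triangle functor which kills no non-zero object, and it is therefore faithful. By (N1) and (N2), $A\to j_*(Ae)$ then induces bijections on all $\Hom_{\cd(A)/\cl}(\Sigma^pA,?)$. Hence its cone lies in $\cl$.

\smallskip
\emph{Step 2: for each $a$ there is $K\in\ck$ with a morphism $K\to A^\sharp$ through which all morphisms from $\cp_a$ to $A^\sharp$ factor.} The cohomology modules of $C_0=A^\sharp$ are the finitely generated $A$-modules $\Ext^p_R(N,N)$, $p>0$. Let $C_i\in\cl$ have finitely generated cohomology modules. By (N3) there is $K_i\to C_i$ with $K_i\in\ck$ which is surjective on $H^p$ for $|p|\leq a$. Let $C_{i+1}$ be its cone. Then $C_i\to C_{i+1}$ vanishes on these $H^p$.

An object of $\cp_a$ is an iterated extension of $2a+1$ projective modules placed in these degrees. Hence each morphism from it to $C_0$ is killed by $C_0\to C_{2a+1}$. Take $K=\Sigma^{-1}\con(C_0\to C_{2a+1})$.

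\smallskip
\emph{Step 3: for each $a$ there is $b$ such that, for $Q,Q_1\in\cp_a$, the cone of any morphism $Qe\to Q_1e$ in $\cd(R)$ is isomorphic to $Q_2e$ with $Q_2\in\cp_b$.} By Step 2, a morphism $Q\to\Sigma^pP^\sharp$ with $P\in\proj A$ and $|p|\leq a$ factors through a finite sum of copies of $\Sigma^pK$, where $K\in\ck$ depends only on $a$. So it is killed by a morphism $Q'\to Q$ with cone in $\ck$ and $Q'\in\cp_{a'}$, where $a'$ depends only on $a$.

Filter $Q_1$ by brutal truncations and repeat this $2a+1$ times. We obtain the same statement, with a larger $a'$, for morphisms $Q\to Q_1^\sharp$. A morphism $Qe\to Q_1e$ corresponds to a morphism $Q\to j_*(Q_1e)$. By \eqref{eq:sharp}, its composite with a suitable $Q'\to Q$ lifts to $Q'\to Q_1$. Let $Q_2$ be the cone of this lift.

\smallskip
\emph{Step 4: $M$ is proxy-regular.} As $F$ is fully faithful, $H$ is a summand of some $Qe$ by (T). By Step 3 and induction on $r$, there is $a$ such that every $X\in|H|_r$ is a summand of $Qe$ for some $Q\in\cp_a$. Applying Step 3 to an idempotent and enlarging $a$, we may assume that $X\oplus\Sigma X\cong Qe$.

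Let $m>\max(a+1,s)$ and $X=\Omega^mM$. Then $X$ is quasi-isomorphic to the complex
\[
W=(P_{m-1}\to\dots\to P_0\to M)\in\ch^b(\add N)=\per(A),
\]
placed in degrees $0,\dots,m$. Since $(eA)^\sharp=0$, the cohomology of $W^\sharp$ lies in degrees $>m$. Hence $\Hom(Q,(W\oplus\Sigma W)^\sharp)=0$, and the isomorphism $Qe\cong X\oplus\Sigma X$ comes from a chain map $Q\to W\oplus\Sigma W$ of complexes over $\add(N)$.

For degree reasons this chain map lands in $V\oplus\Sigma V$, where $V=\sigma^{\leq a+1}W$ is the truncation over $R$. So $V$ is $N$-resolvable. Its last term is $\Omega^{m-a-1}M$ and its other terms are projective. By Lemma~\ref{lem:resolvable}(b), $\Omega^{m-a-1}M$ is $N$-resolvable. Since $a$ does not depend on $m$, Proposition~\ref{prop:char} finishes the proof.
\end{proof}

\section{Isolated singularities}

In this section we write down a suitable module for each Cohen--Macaulay isolated singularity, and show that two features of Theorem~\ref{thm:main} cannot be improved. Let $(R,\m,k)$ be a commutative noetherian local ring which is regular on the punctured spectrum. Then $k$ is a classical generator of $\cd_{sg}(R)$ \cite[Proposition A.2]{KMV}.

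\begin{corollary}\label{cor:isolated}
Assume that $R$ is Cohen--Macaulay, with system of parameters $x=(x_1,\dots,x_d)$. Choose $\ell\geq1$ with $\m^\ell\subseteq(x)$ and put
\[
M=\bigoplus_{i=1}^{\ell}\Omega_R^d\big(R/((x)+\m^i)\big).
\]
Then $(A_M,e)$ is proxy-regular and recovers the singularity category.
\end{corollary}

\begin{proof}
By Auslander's theorem, $L=\bigoplus_{i=1}^\ell R/((x)+\m^i)$ has an endomorphism ring of finite global dimension. So $L$ is proxy-regular over $R/(x)$. Apply Lemma~\ref{lem:quotient} successively to the ideals generated by $x_d,\dots,x_1$. By \eqref{eq:syz}, the resulting proxy-regular $R$-module is $\Omega_R^dL=M$. It has $\Omega^d_Rk$ as a summand, so Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{example}\label{ex:cone}
Let $R$ be the completed cone over a smooth, projectively normal complex curve $C$ of positive genus. Corollary~\ref{cor:isolated} applies to $R$, whereas \cite[Theorem 1.1]{KY} does not. The obstruction is that of \cite{DITV}. The group $K_0(\cd_{sg}(R))$ surjects onto the class group of $R$, which contains $\operatorname{Pic}(C)/\mathbb{Z}[\mathcal{O}(1)]$ and so is not finitely generated.

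For any pair $(A,e)$ over $R$, the classes of the objects in the image of \eqref{eq:can} lie in the subgroup generated by the finitely many indecomposable summands of $Ae$. So \eqref{eq:can} is never essentially surjective, and the words `up to direct summands' are needed in Theorem~\ref{thm:main}. If $A$ were right noetherian of finite global dimension, then \eqref{eq:can} would be essentially surjective, because $X\cong(X\otimes_ReA)e$ for all $X\in\mod R$. Hence no such $A$ exists.
\end{example}

\begin{example}
Let $R$ be singular of positive depth and let $M=k$. Then $\Hom_R(k,R)=0$, so $eA_M\cong R$ as a left $R$-module and $X^\flat$ is bounded for every perfect $X$. Thus $\Delta_e(A_M)/\Delta_e(A_M)_{rhb}=0$, although $M$ generates $\cd_{sg}(R)\neq0$. So in Theorem~\ref{thm:main}(iii) one cannot take an arbitrary classical generator for $M_0$.
\end{example}

\end{document}
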